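\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Aq}{\mathcal A_q}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\tilde{\mathcal G}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{\bf A short proof of the structure theorem for the\\ alternating central extension\\ of the $q$-Onsager algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Aq$ denote the alternating central extension of the $q$-Onsager algebra $O_q$. Terwilliger proved that the alternating generators, suitably ordered, give a PBW basis for $\Aq$, and that $\Aq$ is isomorphic to $O_q\otimes\F[z_1,z_2,\ldots]$. We give a short proof of these results that needs neither reduction rules nor the diamond lemma. We bound the growth of $\Aq$ from above using the known growth of $U_q^+$, and from below using leading terms in tensor powers of $U_q(\mathfrak{sl}_2)$. The proof is valid over any field and for every linear order on the alternating generators. It also determines the center of $\Aq$.
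\end{abstract}

\section{Introduction}

The $q$-Onsager algebra $O_q$ \cite{bas,qSerre} has two generators $W_0,W_1$, which are subject to the $q$-Dolan/Grady relations. A current algebra $\Aq$ for $O_q$ arose in the work of Baseilhac and Koizumi \cite{BK} on integrable systems with boundary. Baseilhac and Shigechi \cite{BS} presented $\Aq$ using four infinite families of generators, now called alternating. Conjectures about a basis for $\Aq$, and about the relationship between $\Aq$ and $O_q$, were made in \cite{BB,action}.
\medskip

\noindent In \cite[Theorems~6.1, 9.14, 10.2--10.4]{ACE} Terwilliger determined the structure of $\Aq$. Our purpose is to give a simpler proof of his results. The ground field $\F$ is arbitrary, and $q\in\F$ is nonzero and not a root of unity. Let $\{\cZ_n\}_{n=1}^\infty$ denote the elements of $\Aq$ from Definition \ref{def:Z} below. We prove the following.
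\begin{enumerate}
\item[$\bullet$] The alternating generators, in any linear order, give a PBW basis for $\Aq$.
\item[$\bullet$] There is an algebra isomorphism $O_q\otimes\F[z_1,z_2,\ldots]\to\Aq$ such that $W_0\otimes1\mapsto\W_0$, $W_1\otimes1\mapsto\W_1$, and $1\otimes z_n\mapsto\cZ_n$ for $n\geq1$.
\item[$\bullet$] The elements $\{\cZ_n\}_{n=1}^\infty$ are algebraically independent and generate the center $\cZ$ of $\Aq$.
\item[$\bullet$] The subalgebra $\langle\W_0,\W_1\rangle$ is isomorphic to $O_q$, and multiplication is an algebra isomorphism $\langle\W_0,\W_1\rangle\otimes\cZ\to\Aq$.
\end{enumerate}
These appear as Theorems \ref{thm:pbw}, \ref{thm:iso}, \ref{thm:center} and Corollary \ref{cor:sub}. In \cite{ACE} the first statement is proved for the orders such that $\G_{i+1}<\W_{-j}<\W_{k+1}<\tG_{\ell+1}$. Starting from that result, Zhu \cite{zhu} treated three more block orders.
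\medskip

\noindent The proof in \cite{ACE} obtains reduction rules from a list of 36 commutator identities. It then applies the Bergman diamond lemma, resolving ten families of overlap ambiguities by means of long tables. The reduction rules are used again to show that $\cZ_n$ is central. We replace all of this by a dimension count. For the upper bound, we show that $\Aq$ is spanned by the products of an element of $\langle\W_0,\W_1\rangle$ and a monomial in the $\G_n$. For the lower bound, we map $\Aq$ into tensor powers of $U_q(\mathfrak{sl}_2)[v^{\pm1}]$. There each alternating generator has a leading term that can be read off at once, and the leading exponents are linearly independent. To construct these maps we check a few identities among $2\times2$ matrices. The remaining relations then hold because a matrix with distinct eigenvalues has a commutative centralizer.
\medskip

\noindent We quote one substantial result, namely Damiani's theorem \cite{damiani} on the growth of the positive part $U_q^+$ of $U_q(\widehat{\mathfrak{sl}}_2)$. It gives an upper bound on the growth of $O_q$. In \cite{ACE} the exact growth of $O_q$ is quoted in order to prove the second bullet; we use the upper bound for that bullet and also for the spanning half of the first. We do not need Kolb's theorem \cite{kolb} on the center of $O_q$, which is invoked in \cite{ACE}.
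\medskip

\noindent Several of our tools come from earlier work. The construction in Section 5 is Sklyanin's dressing \cite{skl}. Up to normalization, the resulting recursion is that of \cite{BK}, and the matrix $K(u)$ and its intertwining property are from \cite{BS}; see also \cite{LBG,BG}. Thus the maps in Section 6 are essentially known from the theory of the reflection equation, although we construct them directly. The recursion in Section 4 follows \cite{BB}, and the filtrations are those of \cite{ACE}. A factorization like the one in Proposition \ref{prop:upper} appears in \cite{compact}, a sequel to \cite{ACE}. The triangularity used in Section 6 is of the kind studied in \cite{prz}. Testing linear independence in tensor products of evaluation representations is a familiar method for Yangians; see for example \cite{gow}.
\medskip

\noindent Here is an outline. In Sections 2, 3 we define the algebras and rewrite the relations for $\Aq$. Section 4 contains the upper bound. In Sections 5, 6 we construct the homomorphisms. In Sections 7, 8, 9 we obtain the PBW basis, the isomorphism, and the center.

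\section{The algebras $\Aq$ and $O_q$}

Let $\N=\{0,1,2,\ldots\}$. Algebras are associative and unital, and algebras and tensor products are over $\F$. We write
\[
[X,Y]=XY-YX,\qquad [X,Y]_q=qXY-q^{-1}YX,
\]
\[
c=q-q^{-1},\qquad [2]=q+q^{-1},\qquad \kappa=c[2]=q^2-q^{-2}.
\]
A linearly ordered subset of an algebra is said to give a \emph{PBW basis} if the \emph{ordered words} $Y_1Y_2\cdots Y_r$ ($r\in\N$, $Y_1\leq\cdots\leq Y_r$) in its elements form a basis for the algebra.

\begin{definition}\label{def:A}
(See \cite[Definition~3.1]{BS}.) The algebra $\Aq$ has the \emph{alternating generators} $\W_{-i}$, $\W_{i+1}$, $\G_{i+1}$, $\tG_{i+1}$ $(i\in\N)$. Its defining relations are, for $i,j\in\N$,
\begin{align}
&[\W_0,\W_{i+1}]=[\W_{-i},\W_1]=(\tG_{i+1}-\G_{i+1})/[2],\label{r1}\\
&[\W_0,\G_{i+1}]_q=[\tG_{i+1},\W_0]_q=-\kappa^2(\W_{-i-1}-\W_{i+1}),\label{r2}\\
&[\G_{i+1},\W_1]_q=[\W_1,\tG_{i+1}]_q=-\kappa^2(\W_{i+2}-\W_{-i}),\label{r3}\\
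&[X_i,X_j]=0,\qquad [X_i,Y_j]+[Y_i,X_j]=0.\label{r4}
\end{align}
In \eqref{r4}, $X$ and $Y$ are any two distinct sequences among $\{\W_{-i}\}_{i\in\N}$, $\{\W_{i+1}\}_{i\in\N}$, $\{\G_{i+1}\}_{i\in\N}$, $\{\tG_{i+1}\}_{i\in\N}$. Put $\G_0=\tG_0=-c[2]^2$ and
\[
\W^-(t)=\sum_{n\in\N}\W_{-n}t^n,\quad \W^+(t)=\sum_{n\in\N}\W_{n+1}t^n,\quad
\G(t)=\sum_{n\in\N}\G_nt^n,\quad \tG(t)=\sum_{n\in\N}\tG_nt^n.
\]
\end{definition}

\begin{definition}\label{def:Z}
(See \cite[Definitions~8.4, 8.6]{ACE}.) Expand $S=[2]/(q^{-1}t+qt^{-1})$ and $T=[2]/(qt+q^{-1}t^{-1})$ as power series in $t$. Define $\cZ_n\in\Aq$ by
\begin{align*}
\sum_{n\in\N}\cZ_n[2]^nt^n={}&ST\bigl(t^{-1}\W^-(S)\W^+(T)+t\,\W^+(S)\W^-(T)-q^2\W^-(S)\W^-(T)\\
&\qquad-q^{-2}\W^+(S)\W^+(T)\bigr)+\kappa^{-2}\G(S)\tG(T).
\end{align*}
\end{definition}

\begin{definition}\label{def:O}
The algebra $O_q$ has generators $W_0,W_1$ and the $q$-Dolan/Grady relations
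\begin{equation}\label{DG}
[W_i,[W_i,[W_i,W_j]_q]_{q^{-1}}]=\kappa^2[W_j,W_i],\qquad \{i,j\}=\{0,1\}.
\end{equation}
Put $\cO_q=O_q\otimes\F[z_1,z_2,\ldots]$. For $d\in\N$ let $\cO_d$ denote the span of the elements $w\otimes z_{n_1}\cdots z_{n_r}$ such that $w$ is a word in $W_0,W_1$ and ${\rm length}(w)+2(n_1+\cdots+n_r)\leq d$.
\end{definition}

\noindent Replacing the right side of \eqref{DG} by zero, we get a presentation of $U_q^+$. We grade $U_q^+$ by word length.

\begin{proposition}\label{prop:dam}
{\rm (See \cite[p.~308]{damiani} and \cite[Corollary~3.7]{alt}.)} The Hilbert series of $U_q^+$ is $\prod_{n\geq1}(1-\xi^{2n-1})^{-2}(1-\xi^{2n})^{-1}$.
\end{proposition}

\noindent Consider a set of commuting variables that has two members of each positive degree. Let $\nu_d$ denote the number of monomials in these variables with degree at most $d$.

\begin{corollary}\label{cor:Obound}
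We have $\dim\cO_d\leq\nu_d$ for $d\in\N$.
\end{corollary}
\begin{proof}
Filter $O_q$ by word length. The associated graded algebra is a quotient of $U_q^+$. By Proposition \ref{prop:dam}, its growth is at most that of a polynomial algebra with two variables of each odd degree and one of each positive even degree. The $z_n$ supply a second variable of each positive even degree.
\end{proof}

\section{Generating functions}

In this section we rescale the alternating generators and put their relations in a compact form.

\begin{definition}\label{def:quad}
A \emph{quadruple} over an algebra $R$ is a sequence $(a,b,g,h)$ of power series in $R[[s]]$ with constant terms $0,0,1,1$. We write $a_n,b_n,g_n,h_n$ for the coefficients of $s^n$, and define
\[
x=s^{-1}a-[2]b,\qquad y=s^{-1}b-[2]a,\qquad \tau_n=\lambda_1a_n+\lambda_2b_n+\lambda_3g_n+\lambda_4h_n,
\]
where $\lambda_1,\ldots,\lambda_4$ are central indeterminates. With $s_1=S/[2]$ and $s_2=T/[2]$, define $Z(t)=\sum_{n\in\N}Z_nt^n$ by
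\[
Z(t)=t^{-1}a(s_1)b(s_2)+t\,b(s_1)a(s_2)-q^2a(s_1)a(s_2)-q^{-2}b(s_1)b(s_2)+g(s_1)h(s_2).
\]
The \emph{swap} replaces $(a,b,g,h)$ by $(b,a,h,g)$.
\end{definition}

\noindent We will consider three conditions on a quadruple:
\begin{align}
&[a_1,a]=0,\qquad [a_1,b]=c(g-h),\qquad [a_1,g]_q=[h,a_1]_q=cx,\label{L0}\\
&[b_1,b]=0,\qquad\, [b_1,a]=c(h-g),\qquad [b_1,h]_q=[g,b_1]_q=cy,\label{L1}\\
&[\tau_m,\tau_n]=0\qquad(m,n\geq1).\label{Q}
\end{align}
The swap interchanges $x$ with $y$, and \eqref{L0} with \eqref{L1}. Over $\Aq$ we always use the quadruple
\[
a=s\W^-([2]s),\qquad b=s\W^+([2]s),\qquad g=\G([2]s)/\G_0,\qquad h=\tG([2]s)/\tG_0.
\]
For $n\geq1$ its coefficients $a_n,b_n,g_n,h_n$ are nonzero scalar multiples of $\W_{1-n},\W_n,\G_n,\tG_n$, and we refer to them also as alternating generators. Note that $a_1=\W_0$, $b_1=\W_1$, and $\cZ_n=[2]^{2-n}Z_n$.

\begin{lemma}\label{lem:pres}
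The algebra $\Aq$ is presented by the generators $a_n,b_n,g_n,h_n$ $(n\geq1)$ and the relations \eqref{L0}--\eqref{Q}.
\end{lemma}
\begin{proof}
Comparing coefficients of the powers of $s$, we see that \eqref{L0}, \eqref{L1} amount to \eqref{r1}--\eqref{r3} together with the instances $[\W_0,\W_{-i}]=[\W_1,\W_{i+1}]=0$ of \eqref{r4}. Comparing coefficients of the $\lambda_i\lambda_j$, we see that \eqref{Q} amounts to \eqref{r4}.
\end{proof}

\noindent The next lemma will reduce our verification of \eqref{Q} to linear algebra.

\begin{lemma}\label{lem:ham}
Suppose that a quadruple over $R$ satisfies \eqref{L0}, \eqref{L1}, and that $Z_1$ is central in $R$. Then $[\tau_1,\tau_n]=0$ for $n\geq1$.
\end{lemma}
\begin{proof}
We have $Z_1=a_1b_1+q^{-1}g_1+qh_1$ and $[a_1,b_1]=c(g_1-h_1)$. Therefore
\[
\kappa g_1+[b_1,a_1]_q=cZ_1=\kappa h_1+[a_1,b_1]_q.
\]
Besides \eqref{L0}, \eqref{L1} we use only that the two outer expressions are central, and this hypothesis is preserved by the swap. We must show that $[X_1,X]=0$ and $[X_1,Y]+[Y_1,X]=0$ for distinct $X,Y$ among $a,b,g,h$. The cases that involve only $a,b$ are clear from \eqref{L0}, \eqref{L1}. Since $a$ commutes with $a_1$,
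\begin{align*}
-\kappa[g_1,a]&=[[b_1,a],a_1]_q=c[h-g,a_1]_q=c\bigl([a_1,g]_q-[g,a_1]_q\bigr)=\kappa[a_1,g],\\
-\kappa[h_1,a]&=[a_1,[b_1,a]]_q=c[a_1,h-g]_q=c\bigl([a_1,h]_q-[h,a_1]_q\bigr)=\kappa[a_1,h].
\end{align*}
This settles the pairs $a,g$ and $a,h$. The swap gives the pairs $b,h$ and $b,g$.

By \eqref{L0}, \eqref{L1} we have $[a_1,y]+[b_1,x]=0$, so we may define $\Theta=b_1x-ya_1=xb_1-a_1y$. Then
\begin{align*}
q[b_1a_1,g]&=b_1[a_1,g]_q-[g,b_1]_q\,a_1=c\Theta,\\
q^{-1}[a_1b_1,g]&=[a_1,g]_q\,b_1-a_1[g,b_1]_q=c\Theta.
\end{align*}
Hence $[g_1,g]=0$ and $[h_1,g]=-c\Theta$. The swap changes the sign of $\Theta$, so $[h_1,h]=0$ and $[g_1,h]=c\Theta$. This settles the remaining cases.
\end{proof}

\section{A filtration of $\Aq$}

Assign degree $2n-1$ to $a_n,b_n$ and degree $2n$ to $g_n,h_n$. Let $B_d$ denote the span in $\Aq$ of the words in the alternating generators that have degree at most $d$. Let $E^n_d$ denote the span of those among these words that involve only $a_1,b_1,g_1,\ldots,g_n$. For $d<0$ these spaces are zero. Our goal in this section is to bound $\dim B_d$ from above.

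\begin{lemma}\label{lem:E}
The following hold in $\Aq$ for $n\geq1$:
\begin{enumerate}
\item[\rm(i)] $a_n,b_n\in E^{n-1}_{2n-1}$ and $h_n-g_n\in E^{n-1}_{2n}$;
\item[\rm(ii)] $[a_1,g_n],\,[b_1,g_n]\in E^{n-1}_{2n+1}$;
\item[\rm(iii)] $Z_n-(q^n+q^{-n})g_n\in E^{n-1}_{2n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Use induction on $n$ and the following consequences of \eqref{L0}, \eqref{L1}:
\begin{equation}\label{rec}
ca_{n+1}=[a_1,g_n]_q+\kappa b_n,\qquad cb_{n+1}=[g_n,b_1]_q+\kappa a_n,\qquad c(g_n-h_n)=[a_1,b_n].
\end{equation}
(ii) Subtract $[g_n,a_1]_q$ from both sides of $[a_1,g_n]_q=[h_n,a_1]_q$, and subtract $[b_1,g_n]_q$ from both sides of $[g_n,b_1]_q=[b_1,h_n]_q$. This gives
\begin{equation}\label{com}
[2][a_1,g_n]=[h_n-g_n,a_1]_q,\qquad [2][g_n,b_1]=[b_1,h_n-g_n]_q.
\end{equation}
Now apply (i).

\noindent (iii) We have $s_1=q^{-1}t+\cdots$ and $s_2=qt+\cdots$. So $Z_n-q^{-n}g_n-q^nh_n$ is a linear combination of products of two kinds. The first kind is $X_iY_j$ with $X,Y\in\{a,b\}$, $i,j\geq1$ and $i+j\leq n+1$. The second kind is $g_ih_j$ with $0\leq i,j<n$ and $i+j\leq n$. By (i) all of these lie in $E^{n-1}_{2n}$, and so does $h_n-g_n$.
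\end{proof}

\begin{lemma}\label{lem:DG}
The elements $a_1,b_1$ of $\Aq$ satisfy the $q$-Dolan/Grady relations.
\end{lemma}
\begin{proof}
By \eqref{rec}, \eqref{com} we have $\kappa[a_1,g_1]=[a_1,[a_1,b_1]]_{q^{-1}}$. The operators $[a_1,\cdot\,]$, $[a_1,\cdot\,]_q$, $[a_1,\cdot\,]_{q^{-1}}$ commute, so by \eqref{rec},
\[
0=\kappa c[a_1,a_2]=[a_1,[a_1,[a_1,b_1]_q]_{q^{-1}}]+\kappa^2[a_1,b_1].
\]
The swap gives the other relation.
\end{proof}

\begin{proposition}\label{prop:upper}
For $d\in\N$ we have $B_d=\bigcup_nE^n_d$ and $\dim B_d\leq\dim\cO_d\leq\nu_d$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{lem:E}(i). Let $n\geq1$. Since $g_n$ commutes with $g_1,\ldots,g_{n-1}$, Lemma \ref{lem:E}(ii) and the Leibniz rule give $[g_n,E^{n-1}_d]\subseteq E^{n-1}_{d+2n}$ for all $d$. Moving $g_n$ to the right, we obtain
\[
E^n_d=\sum_{j\in\N}E^{n-1}_{d-2nj}\,g_n^j.
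\]
By induction on $n$, the space $B_d$ is spanned by the products $w\,g_{n_1}\cdots g_{n_r}$ of degree at most $d$, where $w$ is a word in $a_1,b_1$. By Lemma \ref{lem:DG} there is a linear map $\cO_q\to\Aq$ that sends $w\otimes z_{n_1}\cdots z_{n_r}$ to $w\,g_{n_1}\cdots g_{n_r}$, with $W_0,W_1$ replaced by $a_1,b_1$. It sends $\cO_d$ onto $B_d$. Now use Corollary \ref{cor:Obound}.
\end{proof}

\section{The dressing construction}

We now turn to the lower bound. In this section we describe a way to make new quadruples from old ones.

\begin{definition}\label{def:U}
Let $U$ denote the algebra with generators $e,f,k^{\pm1}$ and relations
\[
ke=qek,\qquad kf=q^{-1}fk,\qquad fe-ef=c(k^2-k^{-2}).
\]
Put $D=U[v^{\pm1}]$, where $v$ is a central indeterminate.
\end{definition}

\noindent The algebra $U$ is a version of $U_q(\mathfrak{sl}_2)$. It is an iterated Ore extension of $\F[k^{\pm1}]$, so it has the basis $k^le^if^j$ $(l\in\mathbb Z,\ i,j\in\N)$. The Casimir element
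\[
\Omega=qk^2+q^{-1}k^{-2}-fe=q^{-1}k^2+qk^{-2}-ef
\]
is central. We let the swap act on $D$ as the automorphism $e\leftrightarrow f$, $k\leftrightarrow k^{-1}$ that fixes $v$. It fixes $\Omega$.
\medskip

\noindent For the rest of this section, $(a,b,g,h)$ is a quadruple of \emph{polynomials} over an algebra $R$. In $D\otimes R$ we omit the tensor symbol.

\begin{definition}\label{def:dress}
The \emph{dressed} quadruple $(a',b',g',h')$ over $D\otimes R$ is given by
\begin{align}
a'&=s\bigl(k^2x-(qv^2+q^{-1}v^{-2})a+\Omega b+vke\,g+v^{-1}kf\,h\bigr),\label{da}\\
g'&=g-s\bigl((qv^2k^2+q^{-1}v^{-2}k^{-2})g+f^2h+qvkf\,x+q^{-1}v^{-1}k^{-1}f\,y\bigr).\label{dg}
\end{align}
The formulas for $b',h'$ are obtained from these by the swap.
\end{definition}

\noindent To explain these formulas we use matrices. Let $u$ be an indeterminate. We extend scalars to $\F(u)$ and substitute $s=(qu^2+q^{-1}u^{-2})^{-1}$. Define
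\[
K(u)=\begin{pmatrix}\alpha&g\\-h&\beta\end{pmatrix},\qquad
\alpha=qua-q^{-1}u^{-1}b,\qquad\beta=qub-q^{-1}u^{-1}a,
\]
and note that $x=u\alpha-u^{-1}\beta$ and $y=u\beta-u^{-1}\alpha$. Also define
\[
L(p)=\begin{pmatrix}A(p)&-f\\e&\bar A(p)\end{pmatrix},\qquad A(p)=pk-p^{-1}k^{-1},\qquad\bar A(p)=pk^{-1}-p^{-1}k.
\]
On both $K$ and $L$, the swap acts as conjugation by $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $K'(u)$ denote the matrix $K(u)$ for the dressed quadruple.

\begin{lemma}\label{lem:LKL}
We have
\begin{enumerate}
\item[\rm(i)] $L(p)L(q/p)=L(q/p)L(p)=\omega(p)I$, where $\omega(p)=\Omega-q^{-1}p^2-qp^{-2}$;
\item[\rm(ii)] $K'(u)=s\,L(quv)K(u)L(u/v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the swap it suffices to check the first rows. Note that $fA(p)=A(qp)f$ and $f\bar A(p)=\bar A(p/q)f$.

\noindent (i) The first row of $L(p)L(q/p)$ has entries $A(p)A(q/p)-fe=\omega(p)$ and $-(A(p)+\bar A(1/p))f=0$. Moreover $\omega(q/p)=\omega(p)$.

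\noindent (ii) Put $\zeta=qv^2+q^{-1}v^{-2}$. The $(1,1)$-entry of $L(quv)K(u)L(u/v)$ is
\begin{align*}
&A(quv)A(u/v)\alpha-fe\,\beta+A(quv)e\,g+A(qu/v)f\,h\\
&\quad=(qu^2k^2+q^{-1}u^{-2}k^{-2}-\zeta)\alpha+(\Omega-qk^2-q^{-1}k^{-2})\beta+A(quv)e\,g+A(qu/v)f\,h\\
&\quad=qu\bigl(k^2x-\zeta a+\Omega b+vke\,g+v^{-1}kf\,h\bigr)\\
&\qquad\quad-q^{-1}u^{-1}\bigl(k^{-2}y-\zeta b+\Omega a+vk^{-1}f\,h+v^{-1}k^{-1}e\,g\bigr).
\end{align*}
This equals $s^{-1}(qua'-q^{-1}u^{-1}b')$. The $(1,2)$-entry is
\begin{align*}
&A(quv)\bar A(u/v)g-f^2h-A(quv)f\,\alpha-\bar A(q^{-1}u/v)f\,\beta\\
&\quad=(s^{-1}-qv^2k^2-q^{-1}v^{-2}k^{-2})g-f^2h-qvkf\,x-q^{-1}v^{-1}k^{-1}f\,y.
\end{align*}
This equals $s^{-1}g'$.
\end{proof}

\begin{lemma}\label{lem:lin}
If $(a,b,g,h)$ satisfies \eqref{L0}, \eqref{L1} then so does $(a',b',g',h')$.
\end{lemma}
\begin{proof}
By the swap it suffices to treat \eqref{L0}. Define
\[
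M(u)=\begin{pmatrix}qa_1&cu\\-cu^{-1}&q^{-1}a_1\end{pmatrix},\qquad\Phi=[a_1,a],\qquad\Psi=[a_1,b]-c(g-h).
\]
For any quadruple of polynomials,
\[
M(u^{-1})K(u)-K(u)M(u)=\begin{pmatrix}q^2u\Phi-u^{-1}\Psi&[a_1,g]_q-cx\\ {[h,a_1]_q}-cx&u\Psi-q^{-2}u^{-1}\Phi\end{pmatrix}.
\]
So \eqref{L0} is equivalent to $M(u^{-1})K(u)=K(u)M(u)$.

By \eqref{da} we have $a_1'=X+k^2a_1$, where $X=vke+v^{-1}kf$. Let $M'(u)$ denote the matrix $M(u)$ for the dressed quadruple, and put $M^*(u)=XI+k^2M(u)$. We claim that
\begin{equation}\label{LM}
L(u/v)M'(u)=M^*(u)L(u/v).
\end{equation}
The terms that involve $a_1$ agree, since $L$ commutes with ${\rm diag}(qk^2,q^{-1}k^2)$. With $A=A(u/v)$ and $\bar A=\bar A(u/v)$, the other terms give the four equations
\begin{align*}
qAX-XA&=c(uk^2e-u^{-1}f),& Xf-q^{-1}fX&=cu(k^2\bar A-A),\\
qeX-Xe&=cu^{-1}(\bar A-k^2A),& X\bar A-q^{-1}\bar AX&=c(ue-u^{-1}k^2f).
\end{align*}
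The first and last follow by moving $k$ to the left of $e$ and $f$. In the second, both sides equal $vk[e,f]$. In the third, both sides equal $v^{-1}k[e,f]$. This proves \eqref{LM}.

In \eqref{LM} replace $u$ by $u^{-1}$, and multiply on the left and right by $L(quv)$. Apply Lemma \ref{lem:LKL}(i) and cancel the central element $\omega(quv)$; it is not a zero divisor, since its top coefficient in $v$ is a nonzero scalar. We get $M'(u^{-1})L(quv)=L(quv)M^*(u^{-1})$. The entries of $K(u)$ commute with $D$, so $M^*(u^{-1})K(u)=K(u)M^*(u)$. These two equations, together with \eqref{LM} and Lemma \ref{lem:LKL}(ii), give $M'(u^{-1})K'(u)=K'(u)M'(u)$.
\end{proof}

\section{Some homomorphisms $\Aq\to D^{\otimes N}$}

Start with the quadruple $(0,0,1,1)$ over $\F$, which satisfies \eqref{L0}, \eqref{L1}. Dressing it $N$ times, we get a quadruple of polynomials $\mathcal Q_N$ over $D^{\otimes N}=D\otimes D^{\otimes(N-1)}$. By Lemma \ref{lem:lin}, $\mathcal Q_N$ satisfies \eqref{L0}, \eqref{L1}. We will show that it satisfies \eqref{Q}.

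\begin{lemma}\label{lem:Zcentral}
For the quadruple $\mathcal Q_N$, each $Z_n$ is central in $D^{\otimes N}$.
\end{lemma}
\begin{proof}
Put $t=u^{-2}$. Then $s$ takes the value $s_1$ in $K(u)$ and the value $s_2$ in $K(u^{-1})$. The $(1,1)$-entry of $K(u)K(u^{-1})$ is therefore $-Z(t)$. We show by induction on $N$ that $K(u)K(u^{-1})$ is a central element times $I$. For $N=0$ it is $J^2=-I$. For the inductive step, Lemma \ref{lem:LKL} gives
\begin{align*}
K'(u)K'(u^{-1})&=s_1s_2\,L(quv)K(u)L(u/v)\,L(qv/u)K(u^{-1})L(u^{-1}v^{-1})\\
&=s_1s_2\,\omega(u/v)\,\omega(quv)\,K(u)K(u^{-1}).
\end{align*}
Expanding in powers of $t$, we obtain the result.
\end{proof}

\noindent For $n\in\N$ let $V_n$ denote the $U$-module with basis $\{\varepsilon_m\}_{m=-n}^n$ and action
\[
k\varepsilon_m=q^m\varepsilon_m,\qquad f\varepsilon_m=\varepsilon_{m-1},\qquad e\varepsilon_m=(\gamma_m-\gamma_n)\varepsilon_{m+1}.
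\]
Here $\gamma_m=q^{2m+1}+q^{-2m-1}$ and $\varepsilon_{\pm(n+1)}=0$. On $V_n$ the element $\Omega$ acts as $\gamma_n$. Note that $\gamma_m\neq\gamma_n$ for $-n\leq m<n$.

\begin{lemma}\label{lem:sep}
Each nonzero element of $U^{\otimes N}$ has a nonzero action on some $V_{n_1}\otimes\cdots\otimes V_{n_N}$.
\end{lemma}
\begin{proof}
By linear algebra it suffices to treat $N=1$. Let $0\neq Y\in U$. Since $ef$ and $fe$ are polynomials in $k^{\pm1},\Omega$, we can write
\[
Y=\sum_{r\geq0}e^rF_r(k,\Omega)+\sum_{r>0}f^rF_{-r}(k,\Omega)
\]
with each $F_r$ a polynomial in $k^{\pm1},\Omega$. Pick $r$ with $F_r\neq0$. As $q$ is not a root of unity, there exists $m$ such that $F_r(q^m,\gamma_n)\neq0$ for all large $n$. For large $n$, the vector $Y\varepsilon_m\in V_n$ has a nonzero coefficient of $\varepsilon_{m+r}$.
\end{proof}

\begin{proposition}\label{prop:pi}
For $N\in\N$ there is an algebra homomorphism $\pi_N:\Aq\to D^{\otimes N}$ that sends the quadruple of $\Aq$ to $\mathcal Q_N$.
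\end{proposition}
\begin{proof}
By Lemma \ref{lem:pres} it remains to show that $\mathcal Q_N$ satisfies \eqref{Q}. Let $v_r$ denote $v$ in the $r$th tensor factor. By Lemma \ref{lem:sep} it suffices to verify \eqref{Q} on each module $V_{n_1}\otimes\cdots\otimes V_{n_N}$, with scalars extended to the field $\F(v_1,\ldots,v_N,\lambda_1,\ldots,\lambda_4)$. By \eqref{dg},
\[
g_1'=g_1-qv^2k^2-q^{-1}v^{-2}k^{-2}-f^2-qvkf\,a_1-q^{-1}v^{-1}k^{-1}f\,b_1.
\]
On $V_n$ the element $k$ is diagonal and $f$ is strictly triangular. By induction on $N$, the element $g_1$ of $\mathcal Q_N$ acts on our module by a triangular matrix with diagonal entries
\[
-\sum_{r=1}^N\bigl(q^{2m_r+1}v_r^2+q^{-2m_r-1}v_r^{-2}\bigr),\qquad -n_r\leq m_r\leq n_r.
\]
These entries are mutually distinct. The discriminant of the characteristic polynomial of $\tau_1$ is a polynomial in $\lambda_1,\ldots,\lambda_4$, and we have just shown that it is nonzero at $(0,0,1,0)$. So the matrix of $\tau_1$ has distinct eigenvalues in an algebraic closure, and its centralizer is commutative. By Lemmas \ref{lem:ham}, \ref{lem:Zcentral} this centralizer contains the matrix of every $\tau_n$.
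\end{proof}

\section{A PBW basis for $\Aq$}

The algebra $D^{\otimes N}$ has a basis consisting of the \emph{monomials}
\[
v^{m_1}k^{l_1}e^{i_1}f^{j_1}\otimes\cdots\otimes v^{m_N}k^{l_N}e^{i_N}f^{j_N}.
\]
The \emph{exponent} of this monomial is $(m_1,i_1,j_1,l_1,\ldots,m_N,i_N,j_N,l_N)\in\mathbb Z^{4N}$. We order the exponents lexicographically. The \emph{leading monomial} of a nonzero element is the monomial of largest exponent that occurs in it.
\medskip

\noindent In $U$, the difference $f^je^i-e^if^j$ is a linear combination of monomials whose power of $e$ is less than $i$. Consequently, for a product of two monomials (with primes marking the second), the leading exponent is the sum of the two exponents and the leading coefficient is
\begin{equation}\label{lc}
q^{\sum_r(j_r-i_r)l_r'}.
\end{equation}
It follows that leading exponents add when nonzero elements are multiplied.

\begin{lemma}\label{lem:lead}
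For $1\leq n\leq N$ the leading monomials of $\pi_N(a_n)$, $\pi_N(b_n)$, $\pi_N(g_n)$, $\pi_N(h_n)$ are as follows, with $1$ in each of the last $N-n$ factors:
\[
\begin{array}{c|cccc}
&a_n&b_n&g_n&h_n\\ \hline
\text{factors }1,\ldots,n-1&v^2&v^2&v^2k^2&v^2k^{-2}\\
\text{factor }n&vke&vk^{-1}f&v^2k^2&v^2k^{-2}
\end{array}
\]
The $4N$ exponents of these monomials are linearly independent over $\mathbb Q$.
\end{lemma}
\begin{proof}
By \eqref{da}, \eqref{dg}, up to lower powers of $v$ we have
\[
a_1'=vke,\qquad a_n'=-qv^2a_{n-1}\quad(n\geq2),\qquad g_n'=-qv^2k^2g_{n-1}\quad(n\geq1).
\]
Recall that $g_0=1$. The table follows by induction on $n$ and the swap. The four monomials in the last row have exponents $(1,1,0,1)$, $(1,0,1,-1)$, $(2,0,0,2)$, $(2,0,0,-2)$, which are linearly independent. So the $4N$ exponents form a block triangular matrix with nonsingular diagonal blocks.
\end{proof}

\noindent We can now prove the first main result.

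\begin{theorem}\label{thm:pbw}
The alternating generators, in any linear order, give a PBW basis for $\Aq$. Moreover the following hold for $d\in\N$ and $N\geq d$:
\begin{enumerate}
\item[\rm(i)] the ordered words of degree at most $d$ form a basis for $B_d$, and $\dim B_d=\dim\cO_d=\nu_d$;
\item[\rm(ii)] the images of these words under $\pi_N$ have mutually distinct leading exponents, so $\pi_N$ is injective on $B_d$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are two alternating generators of each positive degree, so there are $\nu_d$ ordered words of degree at most $d$. They involve only generators with subscript at most $N$. By Lemma \ref{lem:lead}, the leading exponent of the image of such a word determines how often each generator occurs in it, and hence determines the word. So these $\nu_d$ words have linearly independent images. They lie in $B_d$, and $\dim B_d\leq\dim\cO_d\leq\nu_d$ by Proposition \ref{prop:upper}. This proves (i), (ii). The first assertion follows since $\Aq=\bigcup_dB_d$.
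\end{proof}

\section{The tensor product factorization of $\Aq$}

Next we prove the second main result.

\begin{theorem}\label{thm:iso}
The elements $\{\cZ_n\}_{n=1}^\infty$ are central in $\Aq$. There is an algebra isomorphism $\phi:O_q\otimes\F[z_1,z_2,\ldots]\to\Aq$ such that
\[
\phi(W_0\otimes1)=\W_0,\qquad\phi(W_1\otimes1)=\W_1,\qquad\phi(1\otimes z_n)=\cZ_n\quad(n\geq1).
\]
\end{theorem}
\begin{proof}
Let $Y\in\Aq$. By Lemma \ref{lem:Zcentral} every $\pi_N$ sends $[\cZ_n,Y]$ to zero, so $[\cZ_n,Y]=0$ by Theorem \ref{thm:pbw}(ii). By this and Lemma \ref{lem:DG}, the homomorphism $\phi$ exists.

By Lemma \ref{lem:E}(iii) we have $\cZ_n\in B_{2n}$, so $\phi(\cO_d)\subseteq B_d$. We show by induction on $n$ that $E^n_d\subseteq\phi(\cO_d)$ for all $d$. This is clear for $n=0$. For $n\geq1$ we have $q^n+q^{-n}\neq0$, so by Lemma \ref{lem:E}(iii) and induction,
\[
g_n\in\F\cZ_n+E^{n-1}_{2n}\subseteq\phi(\cO_{2n}).
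\]
Since $\cO_i\cO_j\subseteq\cO_{i+j}$, the inductive step follows. Now $\phi(\cO_d)=B_d$ by Proposition \ref{prop:upper}. These spaces $\cO_d$ and $B_d$ have the same finite dimension by Theorem \ref{thm:pbw}(i). So $\phi$ restricts to a bijection $\cO_d\to B_d$ for all $d$, and is therefore bijective.
\end{proof}

\noindent Let $\langle\W_0,\W_1\rangle$ and $\cZ$ denote the subalgebras of $\Aq$ generated by $\W_0,\W_1$ and by $\{\cZ_n\}_{n=1}^\infty$, respectively.

\begin{corollary}\label{cor:sub}
Each of the following is an algebra isomorphism:
\begin{enumerate}
\item[\rm(i)] the map $O_q\to\langle\W_0,\W_1\rangle$ given by $W_0\mapsto\W_0$, $W_1\mapsto\W_1$;
\item[\rm(ii)] the map $\F[z_1,z_2,\ldots]\to\cZ$ given by $z_n\mapsto\cZ_n$;
\item[\rm(iii)] the multiplication map $\langle\W_0,\W_1\rangle\otimes\cZ\to\Aq$.
\end{enumerate}
\end{corollary}
\begin{proof}
The maps (i), (ii) are the restrictions of $\phi$ to the two tensor factors. Their tensor product, followed by the map (iii), is $\phi$.
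\end{proof}

\section{The center of $\Aq$}

We finish by applying leading monomials once more.

\begin{theorem}\label{thm:center}
The center of $\Aq$ is $\cZ$.
\end{theorem}
\begin{proof}
Fix $d\in\N$ and $N\geq d$, and let $C$ denote the space of central elements of $\Aq$ that lie in $B_d$. Let $0\neq Y\in C$, and let $(m_r,i_r,j_r,l_r)_{r=1}^N$ denote the leading exponent of $\pi_N(Y)$. Let $1\leq n\leq N$. Using \eqref{lc} and Lemma \ref{lem:lead}, compare the leading coefficients of the images of $Yg_n=g_nY$ and of $Ya_n=a_nY$. Since $q$ is not a root of unity, we get
\[
\sum_{r=1}^n(j_r-i_r)=0,\qquad j_n-i_n=-l_n.
\]
Hence $i_n=j_n$ and $l_n=0$ for $1\leq n\leq N$.

By Theorem \ref{thm:pbw}, our exponent is the leading exponent of $\pi_N(w)$ for an ordered word $w$ of degree at most $d$. Let $\mu$ count the occurrences of a generator in $w$. By Lemma \ref{lem:lead},
\[
i_n=\mu(a_n),\qquad j_n=\mu(b_n),\qquad l_n=i_n-j_n+2\sum_{r\geq n}\bigl(\mu(g_r)-\mu(h_r)\bigr).
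\]
Therefore $\mu(a_n)=\mu(b_n)$ and $\mu(g_n)=\mu(h_n)$ for all $n$. So the letters of $w$ can be grouped into pairs $\{a_n,b_n\}$ of degree $4n-2$ and pairs $\{g_n,h_n\}$ of degree $4n$. There is one kind of pair for each positive even degree.

The dimension of $C$ is the number of leading exponents that occur in $\pi_N(C)$. By the above, this is at most the number of monomials of degree at most $d$ in commuting variables of degrees $2,4,6,\ldots$. The corresponding monomials in $\cZ_1,\cZ_2,\ldots$ lie in $C$, and they are linearly independent by Corollary \ref{cor:sub}(ii). So they span $C$. As $d$ is arbitrary, the center of $\Aq$ is $\cZ$.
\end{proof}

\end{document}
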